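# Computability of the Critical Speed on Metric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** One cop of speed $s$ searches a metric graph for an invisible robber of speed $1$. The infimum of the speeds that guarantee capture is the critical speed $s^*(G)$. We show that an algorithm can compute $s^*(G)$ to any prescribed precision, although strategies may be arbitrarily long and may change direction infinitely often. We also show that a star with $k\ge3$ arms has critical speed $2\lceil k/2\rceil-1$. This disproves a conjecture of Berend and Boshernitzan for every $k\ge4$ and confirms it for $k=3$.

## 1 Introduction

A cop and a robber move continuously along the edges of a graph $G$ with positive edge lengths. Their speeds are at most $s$ and $1$. The cop never sees the robber and must fix a route in advance. The speed $s$ is *winning* if some route of finite duration meets every possible route of the robber. The *critical speed* $s^*(G)$ is the infimum of the winning speeds.

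Berend and Boshernitzan [5] proved that $s^*(G)$ is always finite. They showed that every $s>2k-3$ is winning on a star with $k\ge3$ arms, and conjectured that no other speed is [5, Conjecture 2.3]. The true threshold is about half as large.

**Theorem 1 (Critical Speed of Stars).** *On a star with $k\ge3$ arms of arbitrary lengths, the speed $s$ is winning if and only if $s>2\lceil k/2\rceil-1$.*

Continuous graph searching goes back to Parsons [9] and Petrov [10]; see [7] for a bibliography. Against an arbitrarily fast robber it reduces to a finite game. With speed limits, no general algorithm was known, to our knowledge. LaValle [8, Section 12.4.3] notes the same gap for searching polygons; see also [11]. We consider the following problem.

> **(CriticalSpeed)**
>
> **Input:** A metric graph $G$ with rational edge lengths and a rational $\alpha>0$.
>
> **Output:** A rational number within $\alpha$ of $s^*(G)$.

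**Theorem 2 (Computability of the Critical Speed).** *There is an algorithm for CriticalSpeed. In particular, there is an algorithm that, given $G$ and a rational $s\ne s^*(G)$, decides whether $s$ is winning.*

Discretizing the game gives the cop a small capture radius. At a branch vertex this is a real advantage, because a tiny cleared region can be enlarged geometrically. We first show that a shortest winning strategy never lingers near a vertex, at any scale. For strategies with this property, we remove the capture radius by replacing small pieces with scaled copies of larger ones. This step resembles the pumping lemma for context-free languages [4].

Our lower bounds adapt an argument from discrete search games [1, 6]: the robber's territory cannot shrink past a size at which every set has a large boundary. We follow the single-size form of Althoetmar, Schade and Schürenberg [2, Lemma 1]. The pushing manoeuvre in Section 3 is a variant of the star strategy of [5].

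Speed limits were also studied by Fomin (see [7]) and Azamov [3]. We have not been able to consult those papers, and cases of Theorem 1 may appear there.

## 2 Model

Graphs are finite, simple and connected, and carry the shortest-path metric $d$. Let $\ell$ be the minimum edge length and $\Delta$ the maximum degree. We write $|X|$ for the length measure of $X\subseteq G$, and also for the size of a set of arms. We put
$$m=\lceil\Delta/2\rceil,\qquad q=\frac{s+1}{2},\qquad w=q-1+\frac1q .$$
Thus $s>2m-1$ is equivalent to $q>m$. We assume $s>1$, so that $q-1<w<q$.

A path has *speed* $c$ if it is $c$-Lipschitz. A *strategy* is a path $f\colon[0,T]\to G$ of speed $s$. A *robber* is a path $g$, of speed $1$ unless stated otherwise. He is *free* on a time interval if $g(t)\ne f(t)$ throughout it.

The *dirty set* $D_t$ consists of the positions at time $t$ of the robbers who are free on $[0,t]$. It is a countable union of compact sets, hence measurable. The strategy is *winning* if $D_T=\emptyset$.

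Fix a vertex $v$. An *arm* is an edge at $v$ with $v$ removed. The *depth* of a point on an arm is its distance from $v$ along that arm. The *$r$-ball* is the closed ball of radius $r$ around $v$. A *hub time* is a time at which the cop is at $v$, and an *excursion* is an interval between two consecutive hub times. There may be infinitely many excursions.

## 3 Basic Properties and Manoeuvres

We use three immediate facts.

- The time reversal of a winning strategy is winning.
- Scaling all lengths by the same factor does not change the winning speeds.
- If $\pi$ is a $1$-Lipschitz retraction of $G$ onto a subgraph and $f$ wins on $G$, then $\pi\circ f$ wins on the subgraph.

In the next lemma, the cop stays in a star centred at $v$. For hub times $t<t'$, let $e(t,t')$ be the total duration of the excursions between them.

**Lemma 1 (Excursions).**

1. *Suppose an excursion lasts $\tau$, and a robber starts in its arm at depth $x>(q-1)\tau$. If the arm has length at least $x+\tau$, he can remain free and finish at any depth in $[x,x+\tau]$.*
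2. *For hub times $t<t'$, we have $|D_t\setminus D_{t'}|\le s\,e(t,t')$.*
3. *Let $\varphi$ be a function on the hub times with $\varphi(t')-\varphi(t)\ge-Ce(t,t')$ for a constant $C$ and all $t<t'$. If $\varphi(b)-\varphi(a)\ge\kappa(b-a)$ for every excursion $[a,b]$, then $\varphi(t')-\varphi(t)\ge\kappa e(t,t')$.*

*Proof.* At time $u$ into the excursion, the cop has depth at most $s\min\{u,\tau-u\}$. The robber can keep depth at least $x+\min\{u,\tau-u\}$, which is larger. This proves 1. For 2, consider robbers who stand still. For 3, apply the second hypothesis to finitely many excursions of total duration close to $e(t,t')$, and the first hypothesis to the remaining intervals. ∎

The next two lemmas concern a star with infinitely long arms. All their cop paths start and end at $v$.

**Lemma 2 (Chasing and Pushing).** *Let $C$ be a set of $j<q$ arms, and let $x_i\ge0$ for $i\in C$. The cop can achieve either of the following in time $\sum_i x_i/(q-j)$.*

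1. *(Chasing.) Every free robber who starts outside $C$, or in an arm $i\in C$ at depth at most $x_i$, ends outside $C$.*
2. *(Pushing.) Every free robber who starts in $C$ ends in some arm $i\in C$ at depth greater than $x_i$.*

*Proof.* To chase, repeat the following step while $\sum_i x_i>0$. Choose $i\in C$ with $x_i$ maximal, and run into arm $i$ and back at full speed for a total time $\tau=x_i/(q-1)$. Then set $x_i=0$ and add $\tau$ to the other values.

After every step, a free robber in an arm $i'\in C$ has depth at most $x_{i'}$. This is clear for $i'\ne i$. A free robber who ends the step in arm $i$ was beyond the cop throughout it. That is impossible, because at half-time the cop reaches depth $s\tau/2=x_i+\tau/2$.

Each step decreases $\sum_i x_i$ by $(q-j)\tau$, which is at least a fixed fraction of the sum. So the sum tends to $0$, and the total duration is as claimed. A robber ending at positive depth in $C$ would violate the invariant after sufficiently many steps.

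Pushing is the time reversal of chasing. ∎

**Lemma 3 (Emptying an Arm).** *Let $A$ be a set of $j<w$ arms, and let $i\in A$. Suppose the robber starts in $A$, at depth at most $y$ if he is in arm $i$. Then the cop can ensure that every free robber ends in $A\setminus\{i\}$, in time $y$ times a constant depending only on $s$ and $j$.*

*Proof.* The inequality $j<w$ is equivalent to $(j-1)/(q-j)<q-1$. So we can define $\tau\ge0$ by
$$y+\frac{j-1}{q-j}\,\tau=(q-1)\tau .$$
Push $A$ with $x_i=0$ and all other values equal to $\tau$. A robber in arm $i$ now has depth at most $(q-1)\tau$, so a full-speed excursion of duration $\tau$ catches him. A robber in another arm of $A$ cannot reach $v$ during that excursion. ∎

## 4 Searching on Stars

**Proposition 1 (Degree Bound).** *If $\Delta\ge3$, then no speed $s\le2m-1$ is winning.*

*Proof.* Put $n=m-1\ge1$. It suffices to treat $s=2n+1$, for which $q-1=n$.

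Choose $2n+1$ arms at a vertex $v$ of maximum degree, and let $r=\ell/4$. Map a point of depth $x\le2r$ on a chosen arm to depth $\min\{x,2r-x\}$ on that arm, and map everything else to $v$. This is a $1$-Lipschitz retraction. After scaling, we may therefore assume that $G$ is a star with $2n+1$ arms of length $2$.

Suppose that $f$ is winning. We may assume that it starts and ends at $v$. Let $\mu(t)$ be the measure of $D_t$ within the $1$-ball.

*Claim: If $[a,b]$ is an excursion and $\mu(a)>n$, then $\mu(b)\ge\min\{\mu(a),n+1\}$.*

Let $\tau=b-a$. The cop's arm loses at most $n\tau$ of its contribution to $\mu$. This is trivial if $n\tau\ge1$, and follows from Lemma 1.1 otherwise.

Let $S$ consist of $v$ and the other $2n$ arms up to depth $1$. The set $X=D_a\cap S$ has measure greater than $n-1$. Let $X_u$ be its open $u$-neighbourhood in $S$.

- While $u<d(v,X)$, the set $X_u$ grows at rate at least $1$ in each arm meeting $X$. There are at least $n$ such arms.
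- Afterwards, it grows at rate at least $1$ in each arm where it does not have full measure. While $|X_u|<n+1$, there are at least $n$ such arms.

Hence $|X_\tau|\ge\min\{|X|+n\tau,\,n+1\}$. Since $X_\tau\setminus\{v\}\subseteq D_b$, the claim follows.

Thus $\varphi=\min\{\max\{\mu,n\},n+1\}$ does not decrease over any excursion. Lemmas 1.2 and 1.3 give $\varphi(T)\ge\varphi(0)=n+1$, contradicting $D_T=\emptyset$. ∎

*Proof of Theorem 1.* Necessity is Proposition 1. Let $s>2m-1$, and split the arms into sets $C$ and $C'$ of size at most $m<q$. Extend the arms to infinity. Chase $C$ and then push $C'$, both times with every $x_i$ equal to the length of the longest original arm.

A free robber who starts in the original star is in $C'$ after the chase, and outside the original star after the push. So every robber who stays in the original star is caught. Retracting the cop's path onto that star gives a winning strategy. ∎

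## 5 Shortest Strategies Do Not Linger

For every winning speed there is a winning strategy of minimum duration, and every such strategy spends total time zero at the vertices [5, Theorems 2.5 and 2.7 and the subsequent remark]. We call these strategies *shortest*.

**Lemma 4 (Frequent Hub Times).** *For $\rho\le\ell/4$, a shortest strategy cannot stay in the $\rho$-ball for time $6\rho$ without visiting $v$.*

*Proof.* Suppose $f$ does so on $[t-2\rho,t+4\rho]$. Then it stays in one arm. Replace its part on $[t,t+2\rho]$ by a direct run between the same endpoints. The result is shorter, so some robber is free against it. Restore the original clock by letting both players pause at time $t$.

Let $\psi$ equal $2\rho$ on $[t,t+2\rho]$ and fall linearly to $0$ at $t-2\rho$ and $t+4\rho$. Whenever the robber is in the cop's arm during this period, change his depth $x$ as follows. Use $\max\{x,\psi\}$ if he is beyond the cop, and $\min\{x,2\rho-\psi\}$ if he is behind the cop.

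This preserves his speed limit and his side of the cop. During $[t,t+2\rho]$ he avoids the depths $(0,\rho]$ of this arm. So he is free against $f$, a contradiction. ∎

**Proposition 2 (No Lingering).** *Let $\Delta\ge3$, and let $s>2m-1$ be rational. From $s$ and $\Delta$ one can compute $\Lambda_0$ with the following property. For every vertex $v$ and every $0<\rho\le\ell/\Lambda_0$, no shortest strategy stays in the $\rho$-ball for longer than $\Lambda_0\rho$.*

*Proof.* We have $m\ge2$ and $w>m-1$. Also $w\ne m$, since $q+1/q=m+1$ has no rational solution. All constants below are computable from $s$ and $\Delta$. We take $\Lambda_0$ large enough that all local constructions stay at depth less than $\ell/2$.

*Step 1: A manoeuvre.* Partition the arms into $F$ and $E$ with $|F|\le m$, and let $A\supseteq F$ be a set of arms. Suppose the robber starts in $F$, or in $A$ at depth at most $\rho$. Assume that
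$$|E|\le m,\qquad\text{or}\qquad m<w,\qquad\text{or}\qquad |A|\le m-1. \tag{1}$$
We claim that there is a constant $K$ with the following property. In time at most $K\rho$, the cop can move from $v$ to any prescribed point of the $\rho$-ball so that every free robber ends in $F$ at depth greater than $\rho$.

First confine the robber to $F$.

- If $|E|\le m$, chase $E$.
- If $|E|>m$ and $m<w$, chase $m$ arms of $E$. At most $m$ arms remain. Empty those belonging to $E$ one at a time, using Lemma 3.
- If $|A|\le m-1$, apply Lemma 3 directly to the arms of $A\cap E$.

Lemma 3 applies because a robber in $E$ has depth at most $\rho$ plus the elapsed time. Finally, push $F$ to depth $2\rho$ and run to the prescribed point.

*Step 2: Calm intervals.* Put $R=(K+1)\rho$, and consider a stay of a shortest strategy $f$ in the $\rho$-ball. Call an arm *full* if all its points of depth in $(\rho,R]$ are dirty, and *empty* if none is. Once one such point is dirty, the arm is full within time $R$ and remains full for the rest of the stay.

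Call a subinterval *calm* if each arm is full throughout it or empty throughout it, both for $f$ and for its time reversal. Apart from at most $2\Delta$ intervals of length $R$, the stay consists of at most $2\Delta+1$ calm intervals. It suffices to bound the length of a calm interval $[t_0,t_1]$ by a constant times $\rho$.

No arm is full in both time directions, since the two robber paths could be joined into a free one. Reversing time if necessary, we may assume that the set $F$ of full arms has size at most $m$. Let $E$ be the set of empty arms. Call an arm *alive* if it contains a dirty point of depth at most $R$.

*Step 3: A shortcut.* Let $t\in[t_0,t_1-K\rho)$ be a hub time, and let $A$ be the set of arms alive at $t$. Suppose that (1) holds. Replace $f$ on $[t,t_1]$ by the manoeuvre of Step 1, ending at $f(t_1)$.

Consider a robber who starts in $D_t$ and is free against the manoeuvre. If he avoids the $\rho$-ball, he can take the same route against $f$ and then wait. Otherwise he stays in the $R$-ball, so he ends in $F$ at a depth in $(\rho,R]$. In both cases he ends in $D_{t_1}$. The new strategy is therefore winning and shorter, a contradiction.

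If there is no hub time in $[t_0,t_1-K\rho)$, Lemma 4 gives the required bound. Otherwise $|E|\ge m+1$, $|F|\le m-1$ and $w<m$, and at least $m$ arms are alive at each of these hub times.

*Step 4: A potential.* Within the $R$-ball, let $\mu_i(t)$ be the measure of the dirt in arm $i$. Let $Y_i(t)$ be the supremum of its depths, or $0$ if there is none. Put
$$Y=\max_{i\in E}Y_i,\qquad \varphi=\sum_i\mu_i-\frac Yq .$$
Then $Y\le\rho$ and $-\rho\le\varphi\le\Delta R$. Dirt cannot enter the $R$-ball through an empty arm, so $Y$ increases at rate at most $1$. We show that
$$\varphi(b)-\varphi(a)\ge(m-w)\tau \tag{2}$$
for every excursion $[a,b]\subseteq[t_0,t_1-K\rho)$, where $\tau=b-a$.

Let $i$ be the cop's arm. Let $a'$ be the infimum of the times in $(a,b)$ at which $v$ is dirty, with $a'=b$ if there is none. The other arms keep their dirt and make the following gains.

- An arm alive at time $a$ has no dirt at depth less than $a'-a$ at that time. It gains at least $a'-a$ towards $v$.
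- An alive arm of $E$ also gains $\tau$ outwards. This gain lies in the $\rho$-ball, since the arm remains empty.
- Any other arm of $E$ gains $b-a'$ from $v$.

Suppose that $n$ arms other than $i$ are alive at time $a$, and that $n_E$ of them belong to $E$. Since $|E\setminus\{i\}|\ge m$, the total gain is at least
$$(n+n_E)(a'-a)+m(b-a'). \tag{3}$$
By Lemma 1.1, arm $i$ loses at most $(q-1)\tau$. If $n+n_E\ge m$, then $\varphi$ increases by at least $(m-(q-1)-1/q)\tau$, which is (2).

Otherwise $n=m-1$ and $n_E=0$. Since $|F|\le m-1$, arm $i$ is then the only alive arm of $E$. We claim that
$$\Bigl(\mu_i-\frac{Y_i}q\Bigr)(b)-\Bigl(\mu_i-\frac{Y_i}q\Bigr)(a)\ge-\frac{(q-1)^2}{q}\,\tau=-(w-1)\tau. \tag{4}$$

If $Y_i(a)>(q-1)\tau$, then by Lemma 1.1 the arm also gains $\tau$ outwards. As $Y_i$ increases by at most $\tau$, (4) follows.

If $Y_i(a)\le(q-1)\tau$, the term at time $a$ is at most $(1-1/q)Y_i(a)\le(w-1)\tau$. It then suffices to show that $\mu_i(b)\ge Y_i(b)/q$.

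Any robber contributing to $Y_i(b)$ has been beyond the cop since time $a$. He could instead have run outwards throughout, ending at some depth $z\le q\tau$. By turning back less than $z/(2q)$ time units before $b$, he can end at any depth $z'\in((1-1/q)z,z]$. He remains free, because $z'+u>su$ for $0\le u<z/(2q)$. Thus $\mu_i(b)\ge z/q$, and taking the supremum over $z$ proves (4).

In the present case, $Y(a)=Y_i(a)$ and $Y(b)\le Y_i(b)+(b-a')$. Moreover, (3) equals $(m-1)\tau+(b-a')$. Together with (4), this proves (2).

Hub times have measure zero, so $e(t,t')=t'-t$. By (2) and Lemma 1, any two hub times in $[t_0,t_1-K\rho)$ differ by at most $(\Delta R+\rho)/(m-w)$. Lemma 4 now bounds $t_1-t_0$ by a constant times $\rho$. ∎

## 6 Computability

A robber is *$\delta$-free* if he is free and no vertex is ever within distance $\delta$ of both players at once. We first show that a capture radius matters only near the vertices.

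**Lemma 5 (Keeping a Distance).** *Let $f$ have speed $c$, and let $0<\varepsilon,\sigma\le1$. If a robber of speed $\sigma$ is $\delta$-free, then some robber of speed $\sigma+\varepsilon$ always has distance at least $\varepsilon\delta/(4c+4)$ from the cop.*

*Proof.* Let $r(t)$ be the distance between the players. Whenever $r(t)<\delta/4$, both lie on the same edge, farther than $3\delta/4$ from its ends. At these times, shift the robber away from the cop by
$$\frac{\varepsilon}{c+1}\Bigl(\frac\delta4-r(t)\Bigr).$$
The direction is locally constant, since the players never meet. The shift is $\varepsilon$-Lipschitz and gives the stated distance. ∎

For the next result, fix rationals $c\ge1$, $\Lambda\ge1$ and $0<\varepsilon<\sigma\le1$. Choose a rational $\rho_0>0$ with $(2c\Lambda+5)\rho_0<\ell/2$, and put $\rho_n=4^{-n}\rho_0$.

**Proposition 3 (Removing the Capture Radius).** *From $G$ and these parameters one can compute $N$ such that the following holds for $\delta=\rho_{N+1}$. Let $f\colon[0,T]\to G$ have speed $c$ and start and end at midpoints of edges. Suppose that*

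*(a) for each $n\le N+1$, the path $f$ never stays within distance $4\rho_n$ of a vertex for longer than $\Lambda\rho_n$, and*

*(b) no robber of speed $\sigma$ is $\delta$-free against $f$.*

*Then some path of speed $c(1+\varepsilon)$ catches every robber of speed $\sigma-\varepsilon$.*

*Proof.* Call robbers of speed $\sigma$ *fast*, and robbers of speed $\sigma-\varepsilon$ *slow*. In this proof, $D_t$ is the set of positions at time $t$ of the fast robbers who are $\delta$-free on $[0,t]$. Thus $D_T=\emptyset$. Put $\eta=\varepsilon/(4c)$.

*Visits and types.* A *visit* of level $n$ and scale $\rho=\rho_n$ at $v$ is the closure of a component of $\{t:d(f(t),v)<4\rho\}$ during which the cop reaches depth at most $\rho$. There are finitely many visits of each level.

The *core* $[a,b]$ of a visit runs from its first to its last time at depth $3\rho$. Its *children* are the visits of level $n+1$ inside it. The speed limit and the choice of scales give the following.

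- The core lasts at least $4\rho/c$ and contains the children.
- All times within $\rho/c$ of $a$ or $b$ belong to the visit. At these times the cop has depth at least $2\rho$, so they belong to no child.
- Outside the children, the cop has depth greater than $\rho/4$.

The *grid* of the visit consists of the points whose depth is a multiple of $\eta\rho$ and at most $(\Lambda+5)\rho$. We identify the grids at $v$ by dilation. The *type* of a visit records

- the vertex $v$ and the arms containing $f(a)$ and $f(b)$,
- the integer $\lfloor(b-a)/(\eta\rho)\rfloor$, and
- the sets of grid points in $D_a$ and in $D_b$.

The number of possible types of visits lasting at most $\Lambda\rho$ has a computable bound $N$, independent of $f$ and $\delta$. By (a), there is an $n\le N$ such that every type occurring at a level at most $n+1$ also occurs at a level at most $n$. From now on, all visits have level at most $n+1$.

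*Replacements.* Let $0<\gamma\le1$. A *$\gamma$-replacement* for a visit $[t_0,t_1]$ of scale $\rho$ is a path on $[t_0,t_1]$ with speed $c(1+\varepsilon)$ and the same endpoints as $f$. We require that every slow robber who starts in $D_{t_0}$ and is $\gamma\rho$-free against it ends in $D_{t_1}$. Since $\delta\le\rho$, the path $f$ itself is a $1$-replacement.

*Claim: If every visit has a $\gamma$-replacement, then every visit has a $(\gamma/4)$-replacement.*

Let $J'=[t_0',t_1']$ be a visit with scale $\rho'$ and core $[a',b']$. Choose a visit $J$ of the same type and of level at most $n$, with scale $\rho$ and core $[a,b]$. Obtain $f^*$ from $f|_{[a,b]}$ by substituting $\gamma$-replacements for all children of $J$.

Let $\Phi$ be the dilation about $v$ by the factor $\rho'/\rho$. Let $\theta\colon[a',b']\to[a,b]$ be the increasing bijection that is linear on the first $\rho'/(2c)$ time units and has slope $\rho/\rho'$ afterwards. Since the types agree, its initial slope differs from $\rho/\rho'$ by a factor in $[1-\varepsilon/2,1+\varepsilon/2]$. Define
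$$f'=\Phi\circ f^*\circ\theta\ \text{ on }[a',b'],\qquad f'=f\ \text{ on the rest of }J'.$$
The choice of $\rho_0$ keeps these paths inside the star around $v$. The initial piece is mapped into $[a,a+\rho/c]$, where $f^*=f$. Hence $f'$ has speed $c(1+\varepsilon)$.

Let $g$ be a slow robber who starts in $D_{t_0'}$ and is $(\gamma\rho'/4)$-free against $f'$. If he avoids the $4\rho'$-ball, he is $\delta$-free against $f$ and ends in $D_{t_1'}$. Otherwise his depth never exceeds $(\Lambda+4)\rho'$.

We move him onto the grid at the times $a'$ and $b'$. Within time $\rho'/(2c)$ of $a'$, the cop stays in one arm and the robber stays on one side of him. If the robber is beyond the cop, shift him outwards. Otherwise shift him towards $v$, stopping at $v$ if necessary. Let the shift vanish at the ends of this window and rise linearly to a value less than $\eta\rho'$ at $a'$, chosen to put him on the grid. Do the same at $b'$.

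The resulting robber $\tilde g$ is free against $f'$. In the two windows, his speed is at most $\sigma-\varepsilon+2c\eta=\sigma-\varepsilon/2$. Elsewhere he is unchanged.

On $[t_0',a']$ we have $f'=f$, and the cop has depth greater than $\delta$. So $\tilde g(a')\in D_{a'}$. Since the types agree, the robber
$$\hat g=\Phi^{-1}\circ\tilde g\circ\theta^{-1}$$
starts in $D_a$. His speed is at most $(\sigma-\varepsilon/2)/(1-\varepsilon/2)\le\sigma$.

During each child of $J$, he is slow and $(\gamma\rho/4)$-free against its replacement. Outside the children he is free against $f$, and hence $\delta$-free, because the cop has depth greater than $\rho/4\ge\delta$. Following these finitely many pieces in order gives $\hat g(b)\in D_b$.

This is a grid point, so $\tilde g(b')\in D_{b'}$. On $[b',t_1']$ we again have $f'=f$ at depth greater than $\delta$. Therefore $g(t_1')=\tilde g(t_1')\in D_{t_1'}$, proving the claim.

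*The limit.* For every $j$, substitute $4^{-j}$-replacements for all visits of level $0$. This gives a path $f_j$ of speed $c(1+\varepsilon)$ on $[0,T]$. No slow robber is $(4^{-j}\rho_0)$-free against $f_j$, since he would end in $D_T$.

By the Arzelà–Ascoli theorem, a subsequence of the $f_j$ converges uniformly. A slow robber who is free against the limit keeps a positive distance from it. He is then $(4^{-j}\rho_0)$-free against $f_j$ for some large $j$, a contradiction. ∎

*Proof of Theorem 2.* Paths have critical speed $0$ and cycles have critical speed $1$ [5], so let $\Delta\ge3$. For rational $s>2m-1$ and $\varepsilon\in(0,1/4)$, we construct a terminating test with two properties:

1. If $s$ is winning, the test accepts.
2. If the test accepts, then $(s+\varepsilon)(1+\varepsilon)/(1-3\varepsilon)$ is winning.

Take $\Lambda_0$ from Proposition 2 and set
$$c=s+\varepsilon,\qquad\sigma=1-2\varepsilon,\qquad\Lambda=5(\Lambda_0+2).$$
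Take $\rho_n$, $N$ and $\delta$ from Proposition 3. Choose a rational $h>0$ such that
$$(s+3)h<\frac{\varepsilon\delta}{4c+4}$$
and such that half of every edge length is an integer multiple of $\varepsilon h$. Subdivide the edges into segments of length $\varepsilon h$, and let $P$ be the set of their endpoints.

The test accepts if some finite sequence $x_0,\dots,x_r\in P$ satisfies the following.

- It starts and ends at edge midpoints, and $d(x_i,x_{i+1})\le ch$ for all $i$.
- Its interpolation $\tilde f$ along shortest paths, taking time $h$ per step at constant speed, satisfies Proposition 3(a).
- For every $y_0,\dots,y_r\in P$ with $d(y_i,y_{i+1})\le h$ for all $i$, some $i$ satisfies $d(x_i,y_i)\le(s+2)h$.

A finite automaton checks these conditions by storing the set of possible robber positions and the last $\lceil\Lambda\rho_0/h\rceil+2$ cop positions. So the existence of such a sequence is decidable.

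To prove 1, take a shortest strategy of speed $s$. Extend it at both ends by a full-speed run between its endpoint and the midpoint of that edge. Add a final wait so that the duration is a multiple of $h$, and call the result $f$. By Proposition 2, it never stays within $5\rho_n$ of a vertex for longer than $\Lambda\rho_n$.

Let $x_i$ be a point of $P$ nearest to $f(ih)$. The first condition is clear. The second holds because $\tilde f$ stays within $3ch<\delta$ of $f$. For the third, interpolate the $y_i$ to a robber of speed $1$. He meets $f$, and at the preceding multiple of $h$ we have $d(x_i,y_i)\le(s+2)h$.

To prove 2, consider any robber of speed $1-\varepsilon$. Rounding his positions at the times $ih$ gives an admissible sequence $(y_i)$, so he comes within $(s+3)h$ of $\tilde f$. By Lemma 5, no robber of speed $\sigma$ is $\delta$-free against $\tilde f$. Proposition 3 yields a path of speed $c(1+\varepsilon)$ that catches all robbers of speed $1-3\varepsilon$. Rescaling time proves 2.

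Finally, run the test for $s_j=2m-1+j\alpha$ with $j=1,2,\dots$. Each time, choose $\varepsilon$ so that the speed in property 2 is at most $s_{j+1}$. Some test accepts, since $s^*(G)$ is finite [5, Theorem 2.1]. For the first accepting $j$,
$$s_{j-1}\le s^*(G)\le s_{j+1},$$
where the lower bound for $j=1$ is Proposition 1. The algorithm outputs $s_j$. To decide a given speed $s\ne s^*(G)$, halve $\alpha$ until $s$ lies outside this interval. ∎

## 7 Open Problems

Theorem 2 does not decide whether the critical speed itself is winning. Berend and Boshernitzan [5] know of no graph with an edge for which it is, and Theorem 1 rules out stars. It remains open whether winning is decidable without the promise $s\ne s^*(G)$.

Our algorithm is far from practical, and the complexity of CriticalSpeed is unknown even on trees.

The proof covers one cop on a graph. With several cops, Proposition 2 has no direct analogue, since one cop may guard a vertex while another searches. That case and the polygon problem of [8, 11] remain open.
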